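# A short proof that high-girth Steiner triple systems exist

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**Theorem 1.** For every $g$ and every sufficiently large $n\equiv1,3\pmod 6$, there is a Steiner triple system of order $n$ in which, for $4\le j\le g$, no $j-2$ triples span at most $j$ vertices.

**Previous results.** Erdős conjectured this in 1973. Glock, Kühn, Lo and Osthus, and independently Bohman and Warnke, proved an approximate version. Kwan, Sah, Sawhney and Simkin (*High-girth Steiner triple systems*, 2022) proved Theorem 1 by iterative absorption.

Delcourt and Postle (*Proof of the high girth existence conjecture via refined absorption*, 2024) gave a second proof, valid for all Steiner systems. With Henderson and Lesgourgues they adapted it to triangle decompositions of dense graphs (*Erdős meets Nash-Williams*, 2025). This is the simplest route I know, though I could not search the literature. It rests on two substantial results: the refined omni-absorber theorem, and a version with reserves of the conflict-free matching theorem of Delcourt–Postle and Glock–Joos–Kim–Kühn–Lichev.

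**What is new.** We prove Theorem 1 in full without either result. There are two main simplifications.

1. The absorber is explicit. It comes from bisecting intervals, working modulo 6, and two small gadgets.
2. One pass through a list of triples does both the approximate decomposition and the covering of the leftover. The probability of picking each triple is made a martingale, so forbidden configurations need only an upper bound. There is no vortex, differential equation analysis, regularization of forbidden configurations or perfect matching argument.

**Borrowed ideas.** All of the following are proved here in the form needed.

- The plan of a reserve, an absorber and random girth boosters follows Delcourt and Postle.
- Spheres, paths of length two in the absorber, and retrospective use of randomness appear in Kwan–Sah–Sawhney–Simkin. The last also appears in Bohman–Warnke.
- Martingale reweighting appears in Johansson's colouring method and in the online edge-colouring algorithm of Blikstad, Svensson, Vintan and Wajc.
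- Working modulo a constant appears in Keevash's short proof of the existence of designs.
- Lemma 4 and its use with sunflowers are due to Erdős and Tetali.
- Lemma 6 uses the counting form of the local lemma (Rosenfeld; Wanless–Wood), with a probability bound as in Haeupler–Saha–Srinivasan.
- The correction in Lemma 7 is due to Barber, Kühn, Lo, Montgomery and Osthus.

We quote only two results.

**Sunflower lemma** (Erdős–Rado, 1960). Among more than $k!(s-1)^k$ distinct $k$-sets there are $s$ whose pairwise intersections all equal the same set, called the kernel.

**Freedman's inequality** (1975). Suppose a finite martingale has increments at most $b$ in absolute value, and its conditional variances always sum to at most $v$. Then it ends at distance at least $t$ from its start with probability at most $2\exp(-t^2/(2v+2bt))$.

## 2. Conventions

Fix $g\ge4$ and let $n$ be large. Implicit constants depend only on $g$. *Whp* means with probability $1-n^{-\omega(1)}$, and we take union bounds over $n^{O(1)}$ events without comment. Put
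$$r=\lfloor\sqrt{\log n}\rfloor,\qquad q=2^r,\qquad \delta=q^{-1/2},\qquad \eta=q^{-3}.$$
Thus $q=n^{o(1)}$, but $q$ exceeds every fixed power of $\log n$.

We identify triples with triangles and graphs with their edge sets. A *decomposition* is a partition of the edges into triangles. A graph is *divisible* if its degrees are even and its number of edges is a multiple of 3.

The *double cone* over an even cycle is obtained by joining two further vertices, the apexes, to every vertex of the cycle. It has two disjoint decompositions, obtained by joining the cycle edges to the two apexes alternately. Their triples are its *faces*.

For a set $P$ of triples, let $V(P)$ be its vertex set and $v(P)=|V(P)|$. A *circuit* is a set $C$ of triples with $3\le |C|\le g$ such that
$$v(C)=|C|+2,\qquad v(Q)\ge |Q|+3\quad\text{for all }Q\subsetneq C\text{ with }|Q|\ge2.$$
The triples of a circuit are edge-disjoint. Each of its vertices lies in at least two of them, since deleting one triple loses no vertex.

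In a Steiner triple system, a minimal set of triples violating Theorem 1 is a circuit. So it suffices to decompose $K_n$ without circuits.

There are $O(n^{k+2-j})$ circuits of size $k$ through $j$ given vertices. Hence the number containing a given set $Q$ of triples is
$$O(n^{k-1})\ \text{ if }|Q|=1,\qquad O(n^{k-|Q|-1})\ \text{ if }2\le|Q|<k.\tag{1}$$

## 3. An explicit absorber

We first ignore circuits.

**Lemma 2.** There are graphs $X\subseteq Y\subseteq K_n$ and a set $\mathcal F$ of triangles of $Y$ such that:

- (a) any two vertices have at least $n/(2q^2)$ common neighbours in $X$;
- (b) $Y$ has maximum degree $O(\delta n)$, and every edge lies in $O(1)$ members of $\mathcal F$;
- (c) for every divisible $L\subseteq X$, the graph $L\cup(Y\setminus X)$ has a decomposition contained in $\mathcal F$.

*Proof.* **The graph $X$.** Join $x,y\in[n]$ when their distance $|x-y|$ lies in
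$$D=\{2^im:0\le i\le r,\ 1\le m\le n/q\}.$$
The maximum degree is at most $2|D|\le\delta n$. Every $z\notin\{x,y\}$ with $|z-x|\le n/q$ and $z\equiv y\pmod q$ is a common neighbour of $x$ and $y$. This gives (a).

**A solution modulo 6.** If $d\in D$ and $d\ge2$, then $\lfloor d/2\rfloor,\lceil d/2\rceil\in D$. Let $\mathcal F_0$ consist of all triples of diameter at most 4 and all *midpoint triples*
$$\{x,\lfloor (x+y)/2\rfloor,y\},\qquad xy\in X,\quad y-x\ge2.$$
These are triangles of $X$, and each edge lies in $O(1)$ of them. We claim that for each divisible $L\subseteq X$ there are $c_T\in\{0,\dots,5\}$ with
$$\sum_{T\in\mathcal F_0:\,T\supset e}c_T\equiv 1_L(e)\pmod 6\qquad(e\in X).\tag{2}$$

Regard $1_L$ as a function $X\to\mathbb Z_6$. We reduce it to zero by subtracting multiples of triangles of $\mathcal F_0$. Throughout, the sum at each vertex stays even and the total stays a multiple of 3.

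First use midpoint triples to clear all edges of length at least 2, longest first. What remains is supported on the path with edges $e_i=\{i,i+1\}$. Working from one end of the path, we see that all its values are even. On any four vertices we have the identity of edge functions
$$abc+abd-acd-bcd=2(ab-cd).$$
So triples of diameter at most 4 let us move any even value between $e_i$ and $e_{i+2}$ or $e_{i+3}$. Move everything to $e_1$. The value there is even and a multiple of 3, hence zero. This proves (2).

**Gadgets.** We temporarily add new vertices outside $[n]$.

1. For each $abc\in\mathcal F_0$, add five copies of the following *switch*: three new vertices $u,v,w$, the triangle $uvw$, and the paths $aub$, $bvc$, $cwa$.
2. For each $ab\in X$, add six extra paths $aub$, each with a new midpoint.

Call the two-edge paths added so far *detours*. A switch decomposes into $awu,buv,cvw$. Alternatively, we may use only $uvw$ and *release* its three detours.

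3. For each $ab\in X$ and each set of six detours $ax_1b,\dots,ax_6b$, add a *hub* with new vertices $y_1,\dots,y_6$. Its edges are all $ay_i$ and $by_i$, the 12-cycle $y_1x_1y_2x_2\cdots y_6x_6$, and the two hexagons
$$y_1y_2y_3y_4y_5y_6,\qquad y_1y_3y_5y_2y_6y_4.$$

A hub is decomposable: take the triangles $y_ix_iy_{i+1}$ (indices modulo 6) and the double cone over the second hexagon with apexes $a,b$. A hub together with its six detours is also decomposable: take the double cone over the 12-cycle and the triangles
$$y_1y_2y_3,\quad y_1y_4y_6,\quad y_2y_5y_6,\quad y_3y_4y_5.$$

Given $L$, release the detours of $c_T$ switches on each $T\in\mathcal F_0$, and decompose the other switches. Cover each edge of $L$ together with one of its extra detours. By (2), the number of uncovered detours over each edge of $X$ is a multiple of 6. Cover them in groups of six with their hubs, and decompose the other hubs alone. This decomposes $L$ together with all added edges, using only triangles that contain a new vertex.

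**Placing the new vertices.** Each new vertex has degree $O(1)$ and exactly two old neighbours, which form an edge of $X$. Each edge of $X$ arises in this way $O(1)$ times. Hence there are $m=O(\delta n^2)$ new vertices, old vertices have degree $O(\delta n)$, and every edge lies in $O(1)$ triangles containing a new vertex.

Keeping old vertices fixed, map the new vertices into $[n]$ one at a time. Allow each target to receive at most $\lceil2m/n\rceil$ of them, so that the image graph always has maximum degree $O(\delta n)$. When placing $v$, avoid:

- the at most $n/2$ targets that are full;
- the $O(1)$ images of vertices that are adjacent to $v$ or share a new neighbour with $v$;
- the $O(\delta n)$ targets already adjacent to the image of a neighbour of $v$.

A choice always exists. The last two rules ensure that there are no loops and that distinct edges, including those of $X$, have distinct images. Let $Y$ be the image graph, and let $\mathcal F$ consist of the images of the triangles containing a new vertex. ∎

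## 4. Spheres and links

Label each $F\in\mathcal F$ as $\{a,b_1,b_2\}$. A *sphere with base $F$* is a sequence of distinct vertices $c,b_3,\dots,b_{2g}$ outside $F$, viewed as the double cone over $b_1\cdots b_{2g}$ with apexes $a,c$. Its *triples* are its faces other than $F$, and its *new edges* are its edges outside $F$.

- **(S1)** Its triples contain a decomposition of its new edges, and also a decomposition of all its edges. These come from the two decompositions of the double cone.
- **(S2)** Its triples contain no circuit. Indeed, at most $g$ edge-disjoint faces use distinct edges of the $2g$-cycle. These edges form paths, and an endpoint of a path lies in only one of the faces.

Let $t$ be the number of spheres on each base. A *piece* is a sphere or a single triple. Given a parameter $\kappa\ge1$, give each sphere *weight* $2/t$ and each single triple weight $\kappa/n$. The weight $\pi(W)$ of a set $W$ of pieces is the product of their weights. A random set $\Sigma$ of pieces is *$\kappa$-spread* if
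$$\Pr[W\subseteq\Sigma]\le\pi(W)\quad\text{for all }W.$$
A *cover* of a set $P$ of triples is a minimal set of pieces that together contain all triples of $P$.

**Lemma 3.**

- (a) If $P$ is a proper subset of a circuit, its covers have total weight $O((\kappa/n)^{|P|})$.
- (b) Fix a triple $T\notin\mathcal F$. Summed over circuits $C\ni T$, the covers of $C-T$ that consist of spheres have total weight $O(\delta)$.
- (c) Fix a triple $T$ and a vertex $z\notin T$. Summed over circuits $C\ni T$ avoiding $z$ and over $S\in C-T$, the covers of $C-T-S$ that include a sphere through $z$ have total weight $O(\kappa^g)$.

*Proof.* For a nonempty set $U$ of $O(1)$ vertices, let $w(U)$ be the total weight of the spheres that contain all vertices of $U$ and whose base is not $U$. A base $F$ contributes $O(n^{-|U\setminus F|})$. The numbers of bases meeting $U$ in no vertex, one vertex and at least two vertices are $O(\delta n^2)$, $O(\delta n)$ and $O(1)$. Therefore
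$$w(U)=\begin{cases}O(\delta n^{2-|U|})&\text{if $U$ spans no edge of }Y,\\ O(n^{2-|U|})&\text{if $U$ properly contains no member of }\mathcal F,\\ O(n^{3-|U|})&\text{always.}\end{cases}\tag{3}$$

(a) A cover partitions $P$ into nonempty *parts*, one inside each piece, and there are $O(1)$ partitions. By the second case of (3), the pieces containing a given triple have total weight $O(\kappa/n)$. A part $Q$ with $|Q|\ge2$ has $v(Q)\ge|Q|+3$, so by the third case the pieces containing it have total weight $O(n^{-|Q|})$. Multiply over the parts.

(b) Part (a) with $\kappa=1$ and (1) give $O(1)$, so we must gain a factor $\delta$. Only $O(\delta n^{k-1})$ circuits $C\ni T$ of size $k$ have a vertex set spanning an edge of $Y$ not inside $T$. For any other $C$, every part gains the required factor. A single triple gains $\delta$ by the first case of (3). A larger part gains $1/n$ by the second case, since $V(C)$ contains no member of $\mathcal F$.

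(c) Part (a) and (1) give $O(\kappa^gn)$, so we must gain a factor $1/n$. Suppose $V(C)+z$ contains a member of $\mathcal F$ not inside $T+z$. There are only $O(n^{k-2})$ such circuits of size $k$: choose last a vertex of that member outside $T+z$, and use Lemma 2(b).

For any other $C$, let $Q$ be the part assigned to the sphere through $z$, and put $U=V(Q)+z$. If $|Q|\ge2$, the third case of (3) gives $w(U)=O(n^{-|Q|-1})$. If $|Q|=1$, then $U$ has at most two vertices in $T+z$, so it contains no member of $\mathcal F$. The second case then gives $w(U)=O(n^{-2})$. ∎

**Lemma 4.** Let $\Sigma$ be $\kappa$-spread, and let $\mathcal W$ be a fixed family of nonempty sets of $O(1)$ pieces, of total weight at most $\mu$. Whp $\Sigma$ contains at most $6\mu+\log^2n$ pairwise disjoint members of $\mathcal W$.

On this event, suppose some objects are each assigned a *witness* $W\in\mathcal W$ with $W\subseteq\Sigma$, and each piece lies in the witnesses of at most $b$ objects. Then there are $O(b(\mu+\log^2n))$ objects.

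*Proof.* For $s=\lceil6\mu+\log^2n\rceil$, the probability that $\Sigma$ contains $s$ disjoint members is at most $\mu^s/s!\le2^{-s}$. For the second statement, choose disjoint witnesses greedily. ∎

Let $\mathcal H$ be a set of triples. A *link from $T$* in $\mathcal H$ is a pair $(C,S)$, where $C$ is a circuit containing the distinct triples $T,S$ and $C-T-S\subseteq\mathcal H$. We then call $T$ and $S$ *linked*. They need not belong to $\mathcal H$. Call $\mathcal H$ *$h$-thin* if:

- **(T1)** for every triple $T$ and vertex $z\notin T$, at most $h$ links $(C,S)$ from $T$ have $z\in V(C)$;
- **(T2)** for all distinct triples $T,T'$, at most $h$ triples are linked to both.

**Lemma 5.** There is a constant $c_0$ such that, if $\Sigma$ is $\kappa$-spread, then whp the set of all triples in its pieces is $(\kappa\log n)^{c_0}$-thin.

*Proof.* **(T1).** Fix $T,z$. For each link in question choose a cover $W\subseteq\Sigma$ of $C-T-S$. Each $W$ is chosen $O(1)$ times, because every vertex of $C$ lies in $T$ or in a piece of $W$. By the sunflower lemma, it suffices to show that whp every sunflower of such covers has $O(\kappa^g+\log^2n)$ members.

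Fix one of the $n^{O(1)}$ possible kernels $W_0$. By Lemma 4, it suffices to show that all possible petals $W\setminus W_0$ have total weight $O(\kappa^g)$.

Let $Q$ be the set of triples of $C-T-S$ lying in pieces of $W_0$. There are $O(1)$ possibilities for $Q$. Together, $T$, $z$ and $Q$ span at least $|Q|+4$ vertices. This is clear if $Q=\emptyset$, and otherwise holds because $Q+T\subsetneq C$. So there are $O(n^{k-2-|Q|})$ choices of $(C,S)$ with $|C|=k$. The petal is a cover of the remaining $k-2-|Q|$ triples, and Lemma 3(a) gives the required bound. Thus whp (T1) holds with some $h_1=(\kappa\log n)^{O(1)}$.

**(T2).** Fix $T,T'$ and $z\in T'\setminus T$. For each $S$ linked to both, choose links $(C,S)$ from $T$ and $(C',S)$ from $T'$. Discarding at most $h_1$ triples $S$, we may assume $z\notin V(C)$. Choose a cover $W\subseteq\Sigma$ of $C-T-S$. Let $Q$ consist of $T'$, $S$ and the triples of $C'$ lying in pieces of $W$.

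*Case $Q\ne C'$.* Choose a cover $W'\subseteq\Sigma$ of $C'\setminus Q$. It is disjoint from $W$, and we take $W\cup W'$ as the witness of $S$. By (1) and Lemma 3(a), the possible $(C,S,W)$ have total weight $O(\kappa^gn)$. Given these, there are $O(1)$ possibilities for $Q$, and the possible $(C',W')$ have total weight $O(\kappa^g/n)$. So the possible witnesses have total weight $O(\kappa^{2g})$.

*Case $Q=C'$.* Take $W$ as the witness. The vertex $z$ lies in a triple of $C'-T'$ but not in $V(C)$, so it lies in a sphere of $W$. By Lemma 3(c), the possible witnesses have total weight $O(\kappa^g)$.

Each piece of a witness contains a vertex of $V(C)\setminus T$ or of $V(C')\setminus T'$. By (T1), each piece therefore serves $O(h_1)$ triples $S$. Lemma 4 completes the proof. ∎

## 5. Choosing the spheres

**Lemma 6.** There is a $1$-spread random set $\Sigma_0$, consisting of one sphere on each base, for which the following always hold. No new edge lies in $Y$ or in two of the spheres, and the set $\mathcal B$ of all their triples contains no circuit.

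*Proof.* Call a set of spheres *bad* if it is one of the following:

1. a single sphere with a new edge in $Y$;
2. two spheres sharing an edge outside $Y$;
3. a cover of a circuit that has no triple in $\mathcal F$.

Avoiding bad sets suffices, since avoiding type 1 ensures that $\mathcal B\cap\mathcal F=\emptyset$.

We claim that for each $F$, the bad sets containing a sphere $\sigma$ with base $F$ have total weight $O(\delta)\le1$. The spheres on $F$ have total weight 2. Type 1 contributes $O(\delta)$ by Lemma 2(b). Type 2 contributes $O(\delta)$ by the first case of (3) with $|U|=2$.

For type 3, fix $\sigma$ and the set $Q$ of triples it shares with the circuit $C$. There are $O(1)$ possibilities for $Q$, and $\emptyset\ne Q\ne C$ by minimality and (S2). The other spheres form a cover of $C\setminus Q$. Summed over $C$, these covers have weight $O(\delta)$ if $|Q|=1$, by Lemma 3(b). Otherwise they have weight $O(1/n)$, by (1) and Lemma 3(a). This proves the claim.

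For $I\subseteq\mathcal F$, let $Z(I)$ count the choices of one sphere on each base in $I$ with no bad subset, so $Z(\emptyset)=1$. We show by induction on $|I|$ that
$$Z(I)\ge (t/2)\,Z(I-F)\qquad(F\in I).\tag{4}$$
There are $tZ(I-F)$ ways to extend a valid choice on $I-F$ to $F$. Each invalid extension contains a bad set $W$ that includes the added sphere. If $J$ is the set of bases of $W$, then by induction the number of extensions containing $W$ is at most
$$Z(I\setminus J)\le(2/t)^{|W|-1}Z(I-F)=\pi(W)\,(t/2)\,Z(I-F).$$
Summing over $W$ and using the claim gives (4).

Choose $\Sigma_0$ uniformly among the $Z(\mathcal F)>0$ valid choices. If the spheres of $W$ have distinct bases, forming a set $J$, then (4) gives
$$\Pr[W\subseteq\Sigma_0]\le Z(\mathcal F\setminus J)/Z(\mathcal F)\le\pi(W).$$
For every other set of pieces the probability is zero. ∎

Let $A$ consist of $Y\setminus X$ and all new edges of the chosen spheres. Then
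$$\text{for every divisible }L\subseteq X,\quad A\cup L\text{ has a decomposition contained in }\mathcal B.\tag{5}$$
Indeed, take the decomposition from Lemma 2(c) and apply (S1). If a base $F$ is used, replace it by a decomposition of its whole sphere. Otherwise decompose only the new edges of that sphere.

It remains to cover $G=K_n\setminus(A\cup X)$. Call a triple $T$ *blocked* if $\mathcal B+T$ contains a circuit. An unblocked triple is *main* if all its edges are in $G$, and *spare* if one edge is in $G$ and two are in $X$.

For $e\in G$, let $\mathcal L_e$ be the set of main triples containing $e$, and $\mathcal S_e$ the set of spare triples containing $e$. For $e\in X$, let $\mathcal L_e$ be the set of spare triples containing $e$.

**Lemma 7.** Whp the main and spare triples can be given numbers $x_T\in[0,2/n]$ such that, writing $x(\cdot)$ for sums,
$$x(\mathcal L_e)=1-2\eta,\quad x(\mathcal S_e)\ge\frac1{8q^2}\quad(e\in G),\qquad\quad x(\mathcal L_e)\le\frac12\quad(e\in X).$$

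*Proof.* By (3) and Lemma 4, whp every vertex lies in $O(\delta n)$ chosen spheres. Then $A\cup X$ has maximum degree $o(n)$. By Lemma 5, whp $\mathcal B$ is $h_0$-thin, where $h_0=(\log n)^{c_0}$.

Fix a pair $e$ and a set $Z$ of at least $n/(2q^2)$ vertices outside $e$. We bound the number of $z\in Z$ for which $e+z$ is blocked. Discard the $O(1)$ vertices with $e+z\in\mathcal F$. For each other such $z$, choose a circuit $C\subseteq\mathcal B+(e+z)$, and take as witness a cover of $C-(e+z)$ in $\Sigma_0$. By Lemma 3(b), the possible witnesses have total weight $O(\delta|Z|)$.

A sphere in the witness contains some $T\in C-(e+z)$, and $(C,e+z)$ is a link from $T$ through a vertex of $e\setminus T$. So each sphere serves $O(h_0)$ vertices $z$. By Lemma 4, whp the number of $z\in Z$ with $e+z$ blocked is
$$O\big(h_0(\delta|Z|+\log^2n)\big)=o(|Z|).$$

Apply this with $Z=[n]\setminus e$, and with $Z$ the common neighbourhood of $e$ in $X$. Whp every $e\in G$ has $|\mathcal L_e|=(1-o(1))n$ and $|\mathcal S_e|\ge n/(4q^2)$. Setting $x_T=1/(2n)$ for spare triples gives both inequalities.

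Call a 5-set *full* if all its triples are main. Adding vertices one at a time shows that each $e\in G$ lies in $k_e=(1/6-o(1))n^3$ full sets. For a full set $J\supset e$ and a triple $T\subset J$, put
$$\psi_{e,J}(T)=\begin{cases}-1/6&\text{if }|T\cap e|=1,\\ 1/3&\text{otherwise,}\end{cases}$$
and put $\psi_{e,J}(T)=0$ for $T\not\subset J$. The sum of $\psi_{e,J}$ over the triples containing an edge $e'$ is 1 if $e'=e$, and 0 otherwise. Hence
$$f(T)=\frac1n+\sum_{e\in G}\ \sum_{\text{full }J\supset e}\frac{1-|\mathcal L_e|/n}{k_e}\,\psi_{e,J}(T)$$
sums to 1 over $\mathcal L_e$ for every $e\in G$. For each $T$ the double sum has $O(n^2)$ nonzero terms, each $o(n^{-3})$, so $f(T)=(1+o(1))/n$. Set $x_T=(1-2\eta)f(T)$ for main triples. ∎

## 6. The process

List the main triples in any order, followed by the spare triples in any order. If the conclusion of Lemma 7 fails, use the empty list instead. Thus we do not condition on that conclusion, and $\Sigma_0$ remains spread.

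Start with $\mathcal M=\emptyset$, and give each listed triple $S$ a *rate* $p_S=x_S$. Examine the triples in order. When $T$ is examined, say that it *threatens* a later triple $S$ if either

- $T\in\mathcal L_e$ for some edge $e$ of $S$, or
- $T$ and $S$ are linked in the current set $\mathcal B\cup\mathcal M$.

The first condition says that $T$ and $S$ share an edge, except that two spare triples may share their edge in $G$.

> **Step $T$.** With probability $p_T$, *pick* $T$ and add it to $\mathcal M$. Let $\xi_T$ be the indicator that $T$ is picked. Multiply the rate of every triple threatened by $T$ by
> $$\theta_T=\frac{1-\xi_T}{1-p_T}.$$

Note that $\theta_T$ has conditional mean 1. Let $\Lambda_S$ be the product of $(1-p_T)^{-1}$ over the triples $T$ that have threatened $S$ so far, so that $p_S\le x_S\Lambda_S$. Put $\kappa=2\eta^{-4}$ and $h=(\kappa\log n)^{c_0}$. Both are $n^{o(1)}$.

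> **Halting rule.** Before each step, halt if some $\Lambda_S>\eta^{-4}$ or if $\mathcal B\cup\mathcal M$ is not $h$-thin.

At the end, set $p_T=\xi_T=0$ for all triples that were not examined. We record three facts.

**(P1) $\mathcal B\cup\mathcal M$ contains no circuit.** Since listed triples are unblocked, a circuit would have at least two triples outside $\mathcal B$. Picking the second-last of them would have made the rate of the last zero. Similarly, two picked triples share an edge only if both lie in the same $\mathcal S_e$.

**(P2) Whp the final $\mathcal B\cup\mathcal M$ is $h$-thin.** Every step has $p_T\le\kappa/n$, whatever the past. So $\Sigma_0\cup\mathcal M$ is $\kappa$-spread, and Lemma 5 applies.

**(P3) All links that cause threats are links in one $h$-thin set,** namely $\mathcal B\cup\mathcal M$ just before the last step performed.

We now bound the contributions to $\Lambda_S$ from shared edges and from links.

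### Shared edges

Let $u_e$ be the product of $1-p_T$ over the triples $T\in\mathcal L_e$ examined so far.

**Lemma 8.** Whp the final value of $u_e$ is at least $\eta$ for every $e\in G\cup X$. Moreover, whp either the process halts or every edge of $G$ lies in a picked triple.

*Proof.* Fix $\Sigma_0$ satisfying Lemma 7, and fix $e$. For a listed triple $S\supset e$, put
$$y_S=x_S\prod\theta_T,$$
where the product is over the $T\not\supset e$ that have threatened $S$ so far. Each $y_S$ is a martingale, and $y_S\le\kappa/n$ before every step performed.

Suppose step $T\not\supset e$ threatens $a_T$ triples containing $e$. Applying (T1) to a vertex of $e\setminus T$ gives $a_T\le h+3$. So the step changes any sum of the $y_S$ by at most $a_T\kappa/n=n^{-1+o(1)}$, with conditional variance at most $2p_T(a_T\kappa/n)^2$. Also
$$\sum_Tp_Ta_T\le\sum_{S\supset e}\log\Lambda_S\le n\log\kappa,$$
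so the variances sum to at most $n^{-1+o(1)}$. By Freedman's inequality, whp the final values satisfy
$$|y(\mathcal L_e)-x(\mathcal L_e)|\le\eta,\qquad\text{and, if }e\in G,\quad|y(\mathcal S_e)-x(\mathcal S_e)|\le\eta.\tag{6}$$

When $S\supset e$ is examined, $y_S$ has reached its final value. At that moment $p_S=y_S/u_e$ if no member of $\mathcal L_e$ has been picked, and $p_S=0$ otherwise. So examining $S\in\mathcal L_e$ decreases $u_e$ by $y_S$ in the first case and by 0 in the second. At the end, therefore,
$$u_e\ge1-y(\mathcal L_e)\ge\eta.$$

Now suppose that (6) holds, the process does not halt, and $e\in G$ lies in no picked triple. After the main triples, $u_e=1-y(\mathcal L_e)\le3\eta$. Hence
$$\sum_{S\in\mathcal S_e}p_S=\frac{y(\mathcal S_e)}{u_e}\ge\frac{1/(8q^2)-\eta}{3\eta}\ge\frac q{25}.$$
But
$$1[\text{no member of }\mathcal S_e\text{ picked so far}]\cdot\exp\Big(\sum_{\text{examined }S\in\mathcal S_e}p_S\Big)$$
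is a supermartingale starting at 1. So this event has probability at most $\exp(-q/25)=n^{-\omega(1)}$. ∎

### Links

The bound $p_T\le\kappa/n$ is too crude for links. The next lemma replaces $\kappa$ by 2 on average.

**Lemma 9.** Let $T_1,\dots,T_m$ be edge-disjoint triples with $m\le\log^3n$. For each $i$, let $\zeta_i$ be one of the two final values $p_{T_i}$ and $\xi_{T_i}$. Then
$$\mathbb E[\zeta_1\cdots\zeta_m\mid\Sigma_0]\le2(2/n)^m.$$

*Proof.* We may assume that all $T_i$ are listed. Let $\Pi$ be the product of their current rates, with the $i$th factor replaced by $\zeta_i$ once $T_i$ has been examined. Initially $\Pi\le(2/n)^m$, and after the last step $\Pi\ge\zeta_1\cdots\zeta_m$.

Suppose $\Pi>0$ and step $T$ threatens $a_T$ of the $T_i$. The step multiplies $\Pi$ by $\theta_T^{a_T}$. If $T=T_i$ and $\zeta_i=\xi_T$, it also multiplies $\Pi$ by $\xi_T/p_T$. In either case the mean multiplier is at most
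$$(1-p_T)^{-\max(a_T-1,0)}\le\exp\Big(2p_T\binom{a_T}2\Big).$$
So $\Pi\exp\big(-2\sum p_T\binom{a_T}2\big)$ is a supermartingale, where the sum is over the steps so far.

By (P3), only $O(h)$ triples threaten both $T_i$ and $T_j$ for $i\ne j$:

- at most $h$ are linked to both, by (T2);
- at most $6h$ share an edge with one and are linked to the other, by (T1);
- at most 9 share an edge with both.

Thus we always have $\sum p_T\binom{a_T}2=O(m^2h\kappa/n)=o(1)$, and the lemma follows. ∎

Let $R_S$ be the sum of $p_T$ over all $T$ that threaten $S$ through a link.

**Lemma 10.** Whp $R_S=O(1)$ for every triple $S$.

*Proof.* Fix $S$. A *certificate* $(C,T,W)$ consists of a circuit $C\ni S$, a triple $T\in C-S$ and a cover $W$ of $C-S-T$. Its *value* is $p_T\cdot1[W\subseteq\Sigma_0\cup\mathcal M]$. Two certificates are *compatible* if their covers are disjoint and their circuits share no vertex outside $S$.

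Put $s=\lceil\log^2n\rceil$. Let $\Phi$ be the sum, over all sequences of $s$ pairwise compatible certificates, of the product of their values.

In such a sequence, the triples $T$ and the single-triple pieces of the covers are pairwise edge-disjoint, since each meets $S$ in at most one vertex. Apply Lemma 9 to these triples, and then apply the spreadness of $\Sigma_0$ to the spheres. Writing $\pi_2$ for weights with parameter 2, we obtain
$$\mathbb E\Phi\le2\Big(\sum_{(C,T,W)}\frac2n\,\pi_2(W)\Big)^s\le2c_1^s$$
for a constant $c_1$, by (1) and Lemma 3(a).

On the other hand, for each $T$ contributing to $R_S$, choose a certificate whose cover was present when $T$ was examined. If a chosen certificate $(C',T',W')$ is incompatible with $(C,T,W)$, then $V(C')\setminus S$ contains a vertex of $C$ or of a piece of $W$. By (P3) and (T1), each chosen certificate is therefore incompatible with $O(h)$ chosen certificates, including itself. These have total value $O(h\kappa/n)\le1/s$.

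Building a sequence one term at a time now gives $\Phi\ge(R_S-1)^s$ whenever $R_S\ge1$. By Markov's inequality,
$$\Pr[R_S\ge1+2c_1]\le2^{1-s}.\qquad∎$$

## 7. Proof of Theorem 1

By Lemmas 8 and 10, whp every listed triple $S$ ends with
$$\Lambda_S\le\exp(2R_S)\prod_{e\subset S}u_e^{-1}=O(\eta^{-3})<\eta^{-4}.$$
Together with (P2), this shows that whp the final state meets neither halting condition, so the process did not halt. By Lemma 8, there is therefore an outcome in which $\mathcal M$ covers every edge of $G$. Fix one.

Whenever several members of some $\mathcal S_e$ were picked, keep only one. By (P1), the resulting set $\mathcal M'$ is edge-disjoint. It still covers $G$, and its other edges lie in $X$.

Let $L\subseteq X$ consist of the edges of $X$ not covered by $\mathcal M'$. The graph $K_n$ is divisible because $n\equiv1,3\pmod6$, and $A$ is decomposable by (5) applied to the empty graph. So $L$ is obtained from $K_n$ by removing edge-disjoint triangles, and is divisible.

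By (5), $A\cup L$ has a decomposition contained in $\mathcal B$. Together with $\mathcal M'$, it forms a Steiner triple system of order $n$. This system is contained in $\mathcal B\cup\mathcal M$, so by (P1) it has no circuit. ∎
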